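\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf\large Residence times and competitive exclusion\\
in advective patchy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the competitive exclusion theorem of Chen, Shi, Shuai
and Wu for two species that live in a chain of stream patches and differ only in
their diffusion and advection rates. When the stream ends in a lake, the matrix
of mean residence times has a one-line formula, and the hypothesis of the
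theorem says exactly that one species has the larger matrix. The
Perron--Frobenius theorem and the comparison principle for ordinary differential
equations then give the result. We also recover the companion theorem for a
stream that ends in an ocean, and we enlarge the exclusion region for the lake.
\end{abstract}

\section{Introduction}

A population in a stream is steadily washed towards the outlet, and it can
persist only if random movement returns enough individuals upstream
\cite{SG}. When two populations share a resource, one therefore expects an
advantage for the one whose members stay longer in the stream. In this paper we
turn this expectation into a proof.

Number the patches $1,\dots,n$ in the direction of the flow, where $n\ge2$. We
consider the Lotka--Volterra model
\begin{equation}\label{model}
\begin{cases}
\ds\frac{du_i}{dt}=\sum_{j=1}^nL^{(1)}_{ij}u_j+u_i(r-u_i-v_i),
   &i=1,\dots,n,\;\;t>0,\\[2mm]
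\ds\frac{dv_i}{dt}=\sum_{j=1}^nL^{(2)}_{ij}v_j+v_i(r-u_i-v_i),
   &i=1,\dots,n,\;\;t>0,\\[2mm]
\bm u(0)=\bm u_0\ge\bm0,\quad \bm v(0)=\bm v_0\ge\bm0,
\end{cases}
\end{equation}
with a constant growth rate $r>0$ and movement matrices $L^{(k)}=d_kD+q_kQ$.
Species $k$ has diffusion rate $d_k>0$ and advection rate $q_k>0$. The matrix
$Q$ has $-1$ on its diagonal, $1$ on its subdiagonal and $0$ elsewhere. The
matrix $D$ is tridiagonal with $D_{i,i+1}=D_{i+1,i}=1$, and its diagonal depends
on the outlet:
\begin{itemize}
\item[\textbf{H}1.] Case (a), a lake. The diagonal of $D$ is
$(-1,-2,\dots,-2,-1)$.
\item[\textbf{H}1$^*$.] Case (b), an ocean. The diagonal of $D$ is
$(-1,-2,\dots,-2,-2)$.
\end{itemize}

Questions of this kind were first settled for reaction-diffusion models. Without
advection, slow diffusion is selected \cite{Dockery,Hastings}. Lou and Lutscher
\cite{LL} showed that fast diffusion is favored in a homogeneous stream with free
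outflow, and Zhou and Zhao \cite{ZZ} obtained the global dynamics when the
advection rates differ as well. A hostile downstream end is studied in
\cite{YNZ}, and communities of more than two species in \cite{HZ}.

For the patch model \eqref{model}, the main result of Chen, Shi, Shuai and Wu
\cite[Theorem 4.6]{CSSW} states that in case (a) species $\bm u$, if it can
persist alone, excludes species $\bm v$ whenever
\begin{equation}\label{ca}
q_1\le q_2,\qquad \frac{q_1}{d_1}\le\frac{q_2}{d_2},\qquad
(d_1,q_1)\ne(d_2,q_2),
\end{equation}
and is excluded when both inequalities are reversed. Their proof differentiates
a principal eigenvalue in $q$ and in $d$, builds a threshold curve in the
$(d,q)$-plane, and shows that the curve is increasing. It locates the curve with
a theorem on the monotonicity of spectral bounds \cite{Altenberg,CSSW2}, and
concludes with the abstract theory of competitive systems \cite{Hess,HSW,LM}.
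Later papers treat patch-dependent drift \cite{CLW1}, heterogeneous resources
\cite{CLW2} and a branched river \cite{YC}. The argument in \cite{CLW1} rests on
weighted summation identities and the one in \cite{CLW2} on a threshold curve,
and both use the same abstract theory.

Our proof needs none of these tools. In case (a) the matrix
$N=-(dD+qQ)^{-1}$ is given by
\[
N_{ij}=\frac1q\Big(1+\frac qd\Big)^{-\max\{j-i,\,0\}},
\]
which is the mean time that an individual released in patch $j$ spends in patch
$i$ before it is washed out. Condition \eqref{ca} says exactly that the matrix of
species $\bm u$ is entrywise at least that of species $\bm v$, and is not equal
to it. Since the net growth rates $r-u_i-v_i$ are positive at every equilibrium,
species $\bm u$ can grow at any equilibrium that supports $\bm v$. A squeeze
between two monotone solutions finishes the proof.

The use of $N$ is the next-generation idea of \cite{DHM,vdDW}, which was applied
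to the persistence of a stream population in \cite{MJJL}. The sign argument in
Lemma \ref{positive} is taken from \cite{CSSW}, and squeezing by monotone
solutions is classical \cite{Hess,HSW,Smith}; we prove what we need of both. Our
contribution is the observation that \eqref{ca} is an ordering of residence
times, which replaces the eigenvalue analysis of \cite{CSSW}.

Section 2 recalls two textbook facts. Section 3 compares the growth of the two
species in a fixed environment. Section 4 proves the exclusion theorems for
cases (a) and (b), and Section 5 enlarges the exclusion region in case (a).

\section{Preliminaries}

Inequalities between vectors or matrices are entrywise. We write $\bm x>\bm y$
if $\bm x\ge\bm y$ and $\bm x\neq\bm y$, and $\bm x\gg\bm y$ if every entry of
$\bm x-\bm y$ is positive. Let $\bm1=(1,\dots,1)^T$ and $\bm r=r\bm1$. For a
vector denoted by $\bm m$, we always put $M=\diag(m_i)$.

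It is convenient to write $L=dD+qQ$ in terms of fluxes. Set $w_{n+1}=w_n$ in
case (a) and $w_{n+1}=0$ in case (b). Then for $1\le i\le n$,
\begin{equation}\label{flux}
(L\bm w)_i=F_{i-1}-F_i,\quad\text{where}\quad
F_0=0,\quad F_i=(d+q)w_i-dw_{i+1}.
\end{equation}
In both cases $L\bm1\le\bm0$, and $L$ is irreducible and essentially
nonnegative, that is, its off-diagonal entries are nonnegative. Let $s(A)$ be the
largest real part of an eigenvalue of $A$, and define
\[
\la_1(d,q,\bm m)=s(dD+qQ+M).
\]

\begin{lemma}\label{PF}
Let $A$ be irreducible and essentially nonnegative. Then $s(A)$ is an eigenvalue
with right and left eigenvectors $\gg\bm0$. If $\bm x>\bm0$ and $A\bm x>\bm0$
(respectively $=\bm0$, $<\bm0$), then $s(A)>0$ (respectively $=0$, $<0$).
\end{lemma}

The first assertion is the Perron--Frobenius theorem \cite{BP}. The second
follows on multiplying $A\bm x$ by the left eigenvector.

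All solutions and equilibria of \eqref{model} are taken in $X=\R_+^n\times\R_+^n$.
We write $(\bm u,\bm v)\le_K(\tilde{\bm u},\tilde{\bm v})$ if
$\bm u\le\tilde{\bm u}$ and $\bm v\ge\tilde{\bm v}$.

\begin{lemma}\label{comparison}
Suppose that \textbf{H}1 or \textbf{H}1$^*$ holds. Then model \eqref{model} has
the following properties:
\begin{enumerate}
\item[\rm(i)] The box $[0,C]^{2n}$ is forward invariant for each $C\ge r$, and
$\bm u_0>\bm0$ implies $\bm u(t)\gg\bm0$ for $t>0$;
\item[\rm(ii)] Two solutions that are ordered by $\le_K$ at some time remain
ordered afterwards;
\item[\rm(iii)] If the vector field at the initial point is $\ge_K\bm0$
(respectively $\le_K\bm0$), then the solution is nondecreasing (respectively
nonincreasing) for $\le_K$, and hence converges to an equilibrium.
\end{enumerate}
\end{lemma}

Part (i) holds because $L^{(k)}$ is irreducible and essentially nonnegative with
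$L^{(k)}\bm1\le\bm0$. After the substitution $\bm v\mapsto-\bm v$, the Jacobian
of \eqref{model} is essentially nonnegative throughout the state space, so (ii)
and (iii) are Kamke's comparison principle \cite[Chapter 3]{Smith}.

\section{Persistence of a single species}

A rare population with rates $(d,q)$ grows in a fixed environment $\bm m$ exactly
when $\la_1(d,q,\bm m)>0$. We compare this number for the two species.

\subsection{Residence times in case (a)}

\begin{lemma}\label{inverse}
Suppose that \textbf{H}1 holds, and let $\rho=d/(d+q)$. Then $L=dD+qQ$ is
invertible, and $N=-L^{-1}$ has the entries
\begin{equation}\label{N}
N_{ij}=q^{-1}\rho^{\max\{j-i,\,0\}}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and let $w_i=q^{-1}\rho^{\max\{j-i,\,0\}}$ for $1\le i\le n+1$, so that
$w_{n+1}=w_n$. In \eqref{flux} we have $F_i=0$ for $i<j$ and $F_i=1$ for
$i\ge j$. Thus $(L\bm w)_i=-\delta_{ij}$.
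\end{proof}

\begin{lemma}\label{eigen-a}
Suppose that \textbf{H}1 and \eqref{ca} hold, and let $\bm m\gg\bm0$. If
$\la_1(d_2,q_2,\bm m)\ge0$, then $\la_1(d_1,q_1,\bm m)>0$.
\end{lemma}

\begin{proof}
Let $N^{(k)}=-(L^{(k)})^{-1}$. By \eqref{ca} and \eqref{N} we have
$N^{(1)}\ge N^{(2)}\gg0$, and $N^{(1)}\ne N^{(2)}$ because $N_{11}$ and $N_{12}$
determine $(d,q)$. By Lemma \ref{PF}, there is $\bm\phi\gg\bm0$ with
$(L^{(2)}+M)\bm\phi\ge\bm0$. Multiplying by $N^{(2)}$ gives
$N^{(2)}M\bm\phi\ge\bm\phi$. Since $M\bm\phi\gg\bm0$,
\[
\bm\psi:=N^{(1)}M\bm\phi>N^{(2)}M\bm\phi\ge\bm\phi .
\]
Hence $(L^{(1)}+M)\bm\psi=M(\bm\psi-\bm\phi)>\bm0$, and Lemma \ref{PF} gives
$\la_1(d_1,q_1,\bm m)>0$.
\end{proof}

\subsection{A quadratic form in case (b)}

This subsection is not used for case (a). The counterpart of \eqref{ca} is
\begin{equation}\label{cb}
d_1\le d_2,\qquad \frac{q_1}{d_1}\le\frac{q_2}{d_2},\qquad
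(d_1,q_1)\ne(d_2,q_2).
\end{equation}

\begin{lemma}\label{eigen-b}
Suppose that \textbf{H}1$^*$ and \eqref{cb} hold. Then
$\la_1(d_1,q_1,\bm m)>\la_1(d_2,q_2,\bm m)$ for every $\bm m\in\R^n$.
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt{1+q/d}>1$ and $W=\diag(\kappa^{-i})$. The matrix $WLW^{-1}$ is
symmetric and tridiagonal. Its entries next to the diagonal equal $d\kappa$, and
its diagonal is $-d(\kappa^2,\kappa^2+1,\dots,\kappa^2+1)$. Since $W$ commutes
with $M$, Rayleigh's formula gives
\[
\la_1(d,q,\bm m)=\max_{|\bm x|=1}\Big\{\sum_{i=1}^nm_ix_i^2-d\,E(\kappa,\bm x)\Big\},
\qquad E(\kappa,\bm x)=\sum_{i=1}^n(\kappa x_i-x_{i+1})^2,
\]
where $x_{n+1}=0$ and $|\cdot|$ is the Euclidean norm. For $|\bm x|=1$ we have
$E\ge(\kappa-1)^2>0$ and
$\partial_\kappa E=2(\kappa-\sum_ix_ix_{i+1})\ge2(\kappa-1)>0$. So $dE$ is
strictly increasing in each of $d$ and $\kappa$, and the result follows.
\end{proof}

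\begin{remark}
Conjugation by $W$ is the discrete Liouville transformation. Up to a constant
factor, the diagonal entries of $W^2$ are the weights used in
\cite[Lemma 3.1]{CSSW}.
\end{remark}

\section{Global dynamics for two competing species}

As in \cite{CSSW}, we assume that species $\bm u$ can persist alone:
\begin{itemize}
\item[\textbf{H}2.] $\la_1(d_1,q_1,\bm r)>0$.
\end{itemize}
In \cite{CSSW} this is written as $q_1<q^*_{\bm r}(d_1)$, where $q^*_{\bm r}(d)$
is by definition the value of $q$ at which $\la_1(d,q,\bm r)$ passes from
positive to negative. (In case (b) one also requires $d_1$ to lie in the range
where this value exists.) Global asymptotic stability below means local
asymptotic stability together with attraction of all solutions with
$\bm u_0>\bm0$ and $\bm v_0>\bm0$.

\subsection{A criterion for exclusion}

For $k=1,2$ we abbreviate $\la^{(k)}(\bm m)=\la_1(d_k,q_k,\bm m)$.

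\begin{proposition}\label{criterion}
Suppose that \textbf{H}1 or \textbf{H}1$^*$ holds, that $\la^{(k)}(\bm r)>0$ for
at least one $k\in\{1,2\}$, and that every equilibrium $(\bm u,\bm v)$ of
\eqref{model} satisfies
\begin{equation}\label{P}
\la^{(2)}(\bm r-\bm u-\bm v)\ge0\quad\Longrightarrow\quad
\la^{(1)}(\bm r-\bm u-\bm v)>0 .
\end{equation}
Then \eqref{model} has exactly one equilibrium with $\bm u\ne\bm0$. It has the
form $(\bm u^*,\bm0)$ with $\bm u^*\gg\bm0$, and it is globally asymptotically
stable.
\end{proposition}

\begin{proof}
\emph{Step 1: equilibria.} Let $(\bm u,\bm v)$ be an equilibrium and
$\bm m=\bm r-\bm u-\bm v$. By Lemma \ref{PF}, $\bm u\ne\bm0$ implies
$\la^{(1)}(\bm m)=0$, and $\bm v\ne\bm0$ implies $\la^{(2)}(\bm m)=0$. So
\eqref{P} gives
\begin{align}
\bm u\ne\bm0\quad&\Longrightarrow\quad
   \la^{(2)}(\bm m)<0\ \text{ and }\ \bm v=\bm0,\label{e1}\\
\bm u=\bm0\quad&\Longrightarrow\quad\la^{(1)}(\bm m)>0,\label{e2}
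\end{align}
where for $\bm u=\bm v=\bm0$ we have also used the assumption on
$\la^{(k)}(\bm r)$.

\emph{Step 2: convergence.} Let $(\bm u(t),\bm v(t))$ be a solution with
$\bm u_0>\bm0$ that starts in $[0,C]^{2n}$, where $C\ge r$. Let
$(\bar{\bm u}(t),\bm0)$ and $(\bm0,\bar{\bm v}(t))$ be the solutions starting at
$(C\bm1,\bm0)$ and $(\bm0,C\bm1)$. By Lemma \ref{comparison}, they bound
$(\bm u(t),\bm v(t))$ from above and below in the order $\le_K$, and
$\bar{\bm u}(t)$, $\bar{\bm v}(t)$ decrease to limits $\bm U$, $\bm V$ such that
$(\bm U,\bm0)$ and $(\bm0,\bm V)$ are equilibria.

By \eqref{e2}, $\mu:=\la^{(1)}(\bm r-\bm V)>0$. Let $\bm\phi\gg\bm0$ be a
corresponding eigenvector. Choose $T>0$ large, and then $\epsilon>0$ small, so
that
\[
\bar{\bm v}(T)-\bm V+\epsilon\bm\phi\le\mu\bm1
\quad\text{and}\quad\epsilon\bm\phi\le\bm u(T).
\]
Then $P:=(\epsilon\bm\phi,\bar{\bm v}(T))\le_K(\bm u(T),\bm v(T))$, and the
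vector field at $P$ has the components
\[
\epsilon\phi_i\big(\mu+V_i-\bar v_i(T)-\epsilon\phi_i\big)\ge0
\quad\text{and}\quad
\bar v_i'(T)-\epsilon\phi_i\bar v_i(T)\le0 .
\]
So the solution starting at $P$ increases in the order $\le_K$ to an
equilibrium. By \eqref{e1}, this equilibrium is of the form $(\bm w,\bm0)$, and
$\bm0\ll\epsilon\bm\phi\le\bm w\le\bm U$ by comparison. The matrix
$A=L^{(1)}+\diag(r-w_i)$ satisfies $A\bm w=\bm0$ and
$(A\bm U)_i=U_i(U_i-w_i)\ge0$, so Lemma \ref{PF} forces $\bm w=\bm U$. Thus for
$t\ge T$ the solution $(\bm u(t),\bm v(t))$ lies between two solutions that
converge to $(\bm U,\bm0)$, and it has the same limit.

This limit depends only on $C$, and any two initial points lie in a common box.
Hence all solutions with $\bm u_0>\bm0$ have the same limit $(\bm u^*,\bm0)$,
with $\bm u^*\gg\bm0$. In particular, no other equilibrium has $\bm u\ne\bm0$.

\emph{Step 3: stability.} The Jacobian at $(\bm u^*,\bm0)$ is block triangular,
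with diagonal blocks $L^{(1)}+\diag(r-2u_i^*)$ and $L^{(2)}+\diag(r-u_i^*)$. The
first block maps $\bm u^*$ to the vector with entries $-(u_i^*)^2$, so its
spectral bound is negative by Lemma \ref{PF}. The second has negative spectral
bound by \eqref{e1}.
\end{proof}

\subsection{Exclusion in case (a)}

\begin{lemma}\label{positive}
Suppose that \textbf{H}1 holds. Then every equilibrium $(\bm u,\bm v)$ of
\eqref{model} satisfies $\bm m:=\bm r-\bm u-\bm v\gg\bm0$.
\end{lemma}

\begin{proof}
Set $u_{n+1}=u_n$ and $v_{n+1}=v_n$. For $2\le i\le n$ we have
\begin{align*}
(d_1+q_1)(u_i-u_{i-1})&=d_1(u_{i+1}-u_i)+m_iu_i,\\
(d_2+q_2)(v_i-v_{i-1})&=d_2(v_{i+1}-v_i)+m_iv_i,\\
m_{i-1}-m_i&=(u_i-u_{i-1})+(v_i-v_{i-1}).
\end{align*}
If $m_n>0$, then taking $i=n,n-1,\dots,2$ in turn gives $u_i\ge u_{i-1}$,
$v_i\ge v_{i-1}$ and $m_{i-1}\ge m_i>0$, as required. If $m_n\le0$, the same
induction with all signs reversed gives $\bm m\le\bm0$. Then
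$\bm u=N^{(1)}M\bm u\le\bm0$ and $\bm v=N^{(2)}M\bm v\le\bm0$ by Lemma
\ref{inverse}. So $\bm u=\bm v=\bm0$ and $\bm m=\bm r\gg\bm0$, a contradiction.
\end{proof}

The parameter regions of \cite{CSSW} are the following sets of pairs $d,q>0$:
\begin{align*}
G_1&=\{(d,q):q\ge q_1,\ q/d\ge q_1/d_1\}\setminus\{(d_1,q_1)\},\\
G_2&=\{(d,q):q\le q_1,\ q/d\le q_1/d_1\}\setminus\{(d_1,q_1)\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 4.6]{CSSW}}]\label{main}
Suppose that \textbf{H}1 and \textbf{H}2 hold.
\begin{enumerate}
\item[\rm(i)] If $(d_2,q_2)\in G_1$, then \eqref{model} has a globally
asymptotically stable equilibrium $(\bm u^*,\bm0)$ with $\bm u^*\gg\bm0$;
\item[\rm(ii)] If $(d_2,q_2)\in G_2$, then \eqref{model} has a globally
asymptotically stable equilibrium $(\bm0,\bm v^*)$ with $\bm v^*\gg\bm0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), condition \eqref{ca} holds. Lemmas \ref{positive} and \ref{eigen-a} give
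\eqref{P}, and Proposition \ref{criterion} applies. In (ii), condition \eqref{ca}
holds after the two species are interchanged. Proposition \ref{criterion} asks
only that one of them can persist alone, so it applies again.
\end{proof}

\begin{remark}
The induction in Lemma \ref{positive} is that of \cite[Lemmas 4.1 and 4.5]{CSSW};
see \cite{VL} for the continuous single-species model. The existence and
uniqueness of $\bm u^*$ and $\bm v^*$ are part of the conclusion of Proposition
\ref{criterion}, so no result on the single-species model is needed.
\end{remark}

\subsection{Exclusion in case (b)}

For $d,q>0$, let
\begin{align*}
G_1^*&=\{(d,q):d\ge d_1,\ q/d\ge q_1/d_1\}\setminus\{(d_1,q_1)\},\\
G_2^*&=\{(d,q):d\le d_1,\ q/d\le q_1/d_1\}\setminus\{(d_1,q_1)\}.
\end{align*}
These sets contain the ones with the same names in \cite{CSSW}.

\begin{theorem}[{\cite[Theorem 4.18]{CSSW}}]\label{main-b}
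Suppose that \textbf{H}1$^*$ and \textbf{H}2 hold. Then statements {\rm(i)} and
{\rm(ii)} of Theorem \ref{main} hold with $G_1^*$ and $G_2^*$ in place of $G_1$
and $G_2$.
\end{theorem}

\begin{proof}
If $(d_2,q_2)\in G_1^*$, then Lemma \ref{eigen-b} gives \eqref{P}, and
Proposition \ref{criterion} applies. If $(d_2,q_2)\in G_2^*$, interchange the two
species.
\end{proof}

\section{An extension and discussion}

The proof of Lemma \ref{eigen-a} uses only the ordering of the two inverse
matrices. Symmetrizing them before comparing gives a larger exclusion region.

\begin{proposition}\label{larger}
Suppose that \textbf{H}1 holds, that $\la_1(d_k,q_k,\bm r)>0$ for at least one
$k$, and that $(d_1,q_1)\ne(d_2,q_2)$. If
\begin{equation}\label{cc}
q_1\le q_2\quad\text{and}\quad
q_1^2\Big(1+\frac{q_1}{d_1}\Big)^{n-1}\le q_2^2\Big(1+\frac{q_2}{d_2}\Big)^{n-1},
\end{equation}
then $(\bm u^*,\bm0)$ exists and is globally asymptotically stable for
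\eqref{model}.
\end{proposition}

\begin{proof}
Let $\kappa_k=\sqrt{1+q_k/d_k}$, $W_k=\diag(\kappa_k^{-i})$ and
$\tilde L^{(k)}=W_kL^{(k)}W_k^{-1}$. Then $\tilde L^{(k)}$ is irreducible and
essentially nonnegative, and $\tilde L^{(k)}+M$ is similar to $L^{(k)}+M$. By
\eqref{N}, the matrix $\tilde N^{(k)}=-(\tilde L^{(k)})^{-1}$ has the entries
$q_k^{-1}\kappa_k^{-|i-j|}$. Condition \eqref{cc} says that
$q_1\kappa_1^l\le q_2\kappa_2^l$ for $l=0$ and $l=n-1$. Taking logarithms shows
that this holds for every $l$ in between. Hence
$\tilde N^{(1)}>\tilde N^{(2)}\gg0$, and the proof of Lemma \ref{eigen-a} applies
to $\tilde L^{(1)}$ and $\tilde L^{(2)}$. Lemma \ref{positive} and Proposition
\ref{criterion} complete the proof.
\end{proof}

The region \eqref{cc} contains $G_1$. It also contains every pair $(d_2,q_2)$ with
$q_2\ge q_1(1+q_1/d_1)^{(n-1)/2}$, and such a pair lies outside $G_1$ when $d_2$
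is large. Thus a species that drifts fast enough is excluded, however fast it
diffuses.

Formula \eqref{N} also explains why fast diffusion is selected in case (a).
Diffusion has no effect on the mean time spent in the release patch or in any
patch below it, which is always $1/q$. It only adds time in the patches above,
and this helps because the net growth rate at equilibrium is positive in every
patch.

\end{document}
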